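\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\F}{{\mathbb F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}
\title{Uniformly packed codes minimize quadratic discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg showed that binary perfect codes have the smallest quadratic discrepancy among all codes of their size, and conjectured the same for the double-error-correcting BCH codes of length $2^m-1$ with $m$ odd. We prove this conjecture as part of a theorem on uniformly packed codes, which also covers the Preparata codes. For both families we find the minimum in closed form and characterize the minimizers. The reason for optimality is that, once a parity bit is appended, discrepancy becomes a completely monotonic energy on the halved cube, and the extended codes minimize all such energies at once. The method also gives computer-free proofs for all the minimizers that Barg found numerically. For large even $m$ we show that the BCH codes are not minimizers. Finally, we derive an explicit invariance principle for the Johnson space $J(n,w)$ and show that Steiner systems are minimizers there when $n\ge 10w-8$.
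\end{abstract}
\maketitle

\section{Introduction}
Let $\cX_n=\{0,1\}^n$ be the binary Hamming space, and denote by $B(x,t)$ the ball of radius $t$ about $x$. The quadratic discrepancy of a code $Z\subset\cX_n$ of size $N$ is
\begin{equation}\label{eq:D}
D^{L_2}(Z)=\sum_{t=0}^n\sum_{x\in\cX_n}\Big(\frac{|Z\cap B(x,t)|}{N}-\frac{|B(x,t)|}{|\cX_n|}\Big)^2 .
\end{equation}
We are interested in its minimum $D^{L_2}(n,N)$ over all codes of size $N$, linear or not, and in the codes that attain it.

On the sphere, Stolarsky's identity \cite{Sto} turns the corresponding problem into one about sums of distances. Barg \cite{Barg} carried the identity over to finite metric spaces, computed its kernel for $\cX_n$, and proved that binary perfect codes are minimizers. Later work treats $L_p$ discrepancies \cite{BS}, perfect codes over arbitrary alphabets together with the case of equality \cite{Zab}, and stability \cite{GZ}. Barg also found several nonperfect minimizers by computer, among them the double-error-correcting BCH codes of lengths $31$ and $127$ and their shortenings. He suggested that this persists for all lengths $2^m-1$ with $m$ odd \cite[Sec.~5]{Barg}.

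The theory of universally optimal codes \cite{AB,CZ,BDHSS} does not settle the question, for two reasons. The binary discrepancy potential is not completely monotonic, in contrast with alphabets of size at least four \cite{Zab}. Moreover, long BCH and Preparata codes are not among the known universal optima of $\cX_n$. We show that both difficulties disappear in the \emph{halved cube}, the set of even-weight words of length $n+1$ with half the Hamming distance as the metric.

Call $Z$ \emph{evenly optimal} if its parity extension minimizes every completely monotonic energy among the subsets of the halved cube of the same size; details are in Sec.~\ref{sec:parity}. Following \cite{SZZ}, call an $e$-error-correcting code \emph{uniformly packed} if every word at distance at least $e$ from the code has the same number $\mu\ge1$ of codewords within distance $e+1$.

\begin{theorem}\label{thm:main}
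Every uniformly packed binary code with $e=1$ or $2$ and length $n\ge4$ is evenly optimal, and so is every nonempty code obtained from it by shortening once. All these codes minimize discrepancy.
\end{theorem}

To state the resulting values, put, for odd $n$ and even $\tau$ with $0\le\tau<n$,
\begin{equation}\label{eq:Wodd}
W(\tau)=2^{-n}\binom{n-1}{(n-1)/2}\prod_{j=1}^{\tau/2}\frac{n-2+2j}{n-2j}.
\end{equation}

\begin{theorem}\label{thm:values}
Let $n=2^m-1$.

{\rm(a)} If $m\ge3$ is odd, then
$$
D^{L_2}(n,2^{n-2m})=\frac{n(n+3)}2\,W(0)+\frac{n(n+1)}2\,W(2^{(m+1)/2}),
$$
and the minimum is attained by the double-error-correcting BCH code.

{\rm(b)} If $m\ge4$ is even, then
$$
D^{L_2}(n,2^{n-2m+1})=n\,W(0)+\frac{n^2-1}2\,W(2^{m/2}),
$$
and the minimum is attained by the (punctured) Preparata code.

In both cases the minimizers are exactly the uniformly packed double-error-correcting codes of the given length and size, and their shortened codes are minimizers as well.
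\end{theorem}

Our auxiliary polynomials come from the interpolation method of Cohn and Kumar \cite{CK}, in the discrete form developed by Cohn and Zhao \cite{CZ}. Working with even polynomials is familiar from Levenshtein's bounds for antipodal codes \cite{Lev}. What we add is the reduction of discrepancy to the halved cube (Sec.~\ref{sec:parity}) and a duality for the completely monotonic functions on that space (Sec.~\ref{sec:Fourier}). These give the optimality criteria of Sec.~\ref{sec:LP}, which are applied in Sec.~\ref{sec:min}. In Sec.~\ref{sec:open} we take up the Johnson space, another problem proposed in \cite{Barg}. We do not classify the minimizers of every size; that problem remains open.

\section{Discrepancy and the parity extension}\label{sec:parity}
We use the notation
$$
L=n+1,\qquad \ell=\lfloor L/2\rfloor,\qquad M=2^n/N .
$$
Let $A_w=\frac1N|\{(z,z')\in Z^2: d(z,z')=w\}|$ be the distance distribution of $Z$, with $A_w=0$ for $w>n$. Appending a parity bit maps $\cX_n$ bijectively onto the halved cube and turns a Hamming distance $w$ into $2\lceil w/2\rceil$. The image $\bar Z$ of $Z$ therefore has the following distance distribution in the halved cube:
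$$
a_0=1,\qquad a_i=A_{2i-1}+A_{2i},\quad i=1,\dots,\ell .
$$
The minimum distance of $Z$ is at least $2e+1$ exactly when $a_1=\dots=a_e=0$.

For $h:\{0,\dots,\ell\}\to\mathbb R$ define the energy
$$
E_h(Z)=\sum_{i=0}^\ell a_ih(i).
$$
Let $\Delta h(i)=h(i+1)-h(i)$. We call $h$ \emph{completely monotonic} if $(-\Delta)^jh(i)\ge0$ whenever $j\ge1$ and $0\le i\le\ell-j$. No sign is imposed on $h$ itself, since constants do not affect comparisons between codes of equal size. The code $Z$ is evenly optimal if $E_h(Z)\le E_h(Y)$ for all such $h$ and all $Y\subset\cX_n$ of size $N$. By Newton's formula
\begin{equation}\label{eq:Newton}
h=\sum_{j=0}^\ell c_jh_j,\qquad h_j(i):=\binom{\ell-i}{j},\qquad c_j=(-\Delta)^jh(\ell-j),
\end{equation}
it suffices to check this for $h_1,\dots,h_\ell$, which are themselves completely monotonic.

The invariance principle \cite[Sec.~3]{Barg} states that
$$
D^{L_2}(Z)=\Lambda_n-\frac1N\sum_{w=1}^nA_w\lambda(w),\qquad
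\Lambda_n=\frac n{2^{n+1}}\binom{2n}n,\qquad
\lambda(w)=2^{n-w}w\binom{w-1}{\lceil w/2\rceil-1}.
$$
As observed there, $\lambda(w)=\lambda^*(\lceil w/2\rceil)$, where $\lambda^*(i)=2^{n-2i}\,i\binom{2i}i$. Hence
\begin{equation}\label{eq:inv}
D^{L_2}(Z)=\Lambda_n+\frac1N\,E_{-\lambda^*}(Z).
\end{equation}

\begin{proposition}\label{prop:min}
An evenly optimal code $Z$ minimizes discrepancy. A code $Y$ of the same length and size is a minimizer if and only if $a_i(Y)=a_i(Z)$ for all $i$.
\end{proposition}
\begin{proof}
A direct calculation gives
$$
\Delta\lambda^*(i)=2^{n-1-2i}\binom{2i}i=\frac{2^{n-1}}\pi\int_0^\pi\cos^{2i}\theta\,d\theta .
$$
Thus for $j\ge1$
$$
(-\Delta)^j(-\lambda^*)(i)=\frac{2^{n-1}}\pi\int_0^\pi\cos^{2i}\theta\,\sin^{2j-2}\theta\,d\theta>0 .
$$
By \eqref{eq:Newton} and \eqref{eq:inv},
$$
D^{L_2}(Y)-D^{L_2}(Z)=\frac1N\sum_{j=1}^\ell c_j\big(E_{h_j}(Y)-E_{h_j}(Z)\big),\qquad c_j>0,
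$$
and every term is nonnegative. The sum vanishes if and only if $E_{h_j}(Y)=E_{h_j}(Z)$ for all $j\ge1$. For $j=0$ this equality holds automatically, and $h_0,\dots,h_\ell$ form a basis of the functions on $\{0,\dots,\ell\}$. The second claim follows.
\end{proof}

\section{Fourier transforms on the halved cube}\label{sec:Fourier}
\subsection{The spectrum of a code}
The Krawtchouk polynomials are given by $\sum_jK_j^{(n)}(k)z^j=(1+z)^{n-k}(1-z)^k$. We write those of length $L$ in the variable $t=L-2k$:
$$
P_j(t):=K_j^{(L)}(k)=K_j^{(n)}(k)+K_{j-1}^{(n)}(k).
$$
The polynomial $P_j$ has degree $j$, leading coefficient $1/j!$, and the parity of $j$. We will need $P_0=1$ and
\begin{equation}\label{eq:P}
P_1=t,\quad P_2=\frac{t^2-L}2,\quad P_3=\frac{t^3-(3L-2)t}6,\quad
P_4=\frac{t^4-(6L-8)t^2+3L(L-2)}{24}.
\end{equation}

Let $\widehat Z(v)=\sum_{z\in Z}(-1)^{(v,z)}$, and let $A_k^\bot=N^{-2}\sum_{|v|=k}\widehat Z(v)^2$ be the dual distance distribution. For $1\le k\le n$ the number $|L-2k|$ lies in the grid
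$$
\tau_0<\tau_1<\dots<\tau_\ell=L,\qquad \tau_s=L-2\ell+2s,
$$
and is less than $L$. Note that $\tau_0\in\{0,1\}$. Put
$$
b_\tau=\sum_{\substack{1\le k\le n\\ |L-2k|=\tau}}A_k^\bot\ \ge0,
$$
and call $S(Z)=\{\tau:b_\tau>0\}$ the \emph{spectrum} of $Z$. Adding the MacWilliams identities $MA_w=\sum_kA_k^\bot K_w^{(n)}(k)$ for $w=2i-1$ and $w=2i$ (only the latter if $i=0$), we obtain
\begin{equation}\label{eq:MW}
Ma_i=P_{2i}(L)+\sum_\tau b_\tau P_{2i}(\tau),\qquad i=0,\dots,\ell .
\end{equation}
The polynomials $P_{2i}$ span all functions on the grid, so the vectors $(a_i)$ and $(b_\tau)$ determine each other. It follows from \eqref{eq:MW} that
\begin{equation}\label{eq:Edual}
ME_h(Z)=\tilde h(L)+\sum_\tau b_\tau\tilde h(\tau),\qquad \tilde h(t):=\sum_{i=0}^\ell h(i)P_{2i}(t).
\end{equation}
For discrepancy, the Fourier expansion of \cite[Sec.~4]{Barg} takes the form
\begin{equation}\label{eq:Ddual}
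D^{L_2}(Z)=\sum_\tau b_\tau W(\tau),\qquad
W(|L-2k|)=2^{-n}\binom{2n-2k}{n-k}\binom{2k-2}{k-1}\Big/\binom{n-1}{k-1}.
\end{equation}
Here $W(\tau+2)/W(\tau)=(n+\tau)/(n-2-\tau)$, so the notation agrees with \eqref{eq:Wodd}.

\subsection{Duality}
In the Hamming space, the MacWilliams transform preserves complete monotonicity \cite{CZ}. In the halved cube it carries the basis $(h_j)$ to the Newton basis of the quadratic grid $(\tau_s^2)$.

\begin{lemma}\label{lem:dual}
Let $0\le j\le\ell$ and $r=\ell-j$. Then
$$
\tilde h_j(t)=\frac1{(2r)!}\prod_{s=0}^{r-1}(t^2-\tau_s^2).
$$
\end{lemma}
\begin{proof}
We have $h_j(r)=1$ and $h_j(i)=0$ for $r<i\le\ell$. So $\tilde h_j$ is an even polynomial of degree $2r$ with leading coefficient $1/(2r)!$, and it remains to show that $\tilde h_j(\tau_s)=0$ for $s<r$.

Write $\tau_s=L-2k$, where $k=\ell-s>j$. Take $v\in\{0,1\}^L$ of weight $k$, and let $v'$ be its complement. The function $p(y)=\binom{\ell-|y|/2}{j}$ is a polynomial of degree $j$ in the coordinates of $y\in\{0,1\}^L$, and
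$$
\tilde h_j(\tau_s)=\sum_{|y|\text{ even}}p(y)(-1)^{(v,y)}
=\frac12\sum_{y\in\{0,1\}^L}p(y)\big((-1)^{(v,y)}+(-1)^{(v',y)}\big).
$$
The two characters have weights $k>j$ and $L-k\ge k>j$. Both are therefore orthogonal to $p$.
\end{proof}

\section{Criteria for optimality}\label{sec:LP}
The next lemma is a version, for an arbitrary grid, of the interpolation lemma in \cite{CZ}.

\begin{lemma}\label{lem:int}
Let $x_0<\dots<x_\ell$ be real numbers, and let $\Phi(x)=\prod_{s<r}(x-x_s)$ with $0\le r\le\ell$. Let $y_0<\dots<y_e$ be points of this grid, and put $\pi_k(x)=\prod_{i<k}(x-y_i)$. Suppose that $\pi_{e+1}\ge0$ on the grid. Then the polynomial $H$ of degree at most $e$ that agrees with $\Phi$ at $y_0,\dots,y_e$ is a nonnegative combination of $\pi_0,\dots,\pi_e$, and $H\le\Phi$ on the grid.
\end{lemma}
\begin{proof}
In terms of divided differences,
$$
H=\sum_{k=0}^e\Phi[y_0,\dots,y_k]\,\pi_k,\qquad
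\Phi(x)-H(x)=\Phi[y_0,\dots,y_e,x]\,\pi_{e+1}(x).
$$
So it is enough to show that $\Phi[u_0,\dots,u_k]\ge0$ for all grid points $u_0<\dots<u_k$. This is clear if $k=0$ or $r=0$. Otherwise write $\Phi=(x-x_0)\Psi$. The Leibniz rule gives
$$
\Phi[u_0,\dots,u_k]=(u_0-x_0)\Psi[u_0,\dots,u_k]+\Psi[u_1,\dots,u_k].
$$
The first term vanishes if $u_0=x_0$. The remaining divided differences involve only points of the grid $x_1<\dots<x_\ell$, and they are nonnegative by induction on $r$.
\end{proof}

\begin{theorem}[{\sc Spectral criterion}]\label{thm:crit}
Let $n\ge3$. A code $Z\subset\cX_n$ is evenly optimal in each of the following cases:
\begin{itemize}
\item[(i)] its minimum distance is at least $3$ and $S(Z)\subset\{\tau_s,\tau_{s+1}\}$ for some $s$;
\item[(ii)] its minimum distance is at least $5$ and $S(Z)\subset\{\tau_0,\tau_s,\tau_{s+1}\}$ for some $s$.
\end{itemize}
\end{theorem}
\begin{proof}
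We work on the grid $x_s=\tau_s^2$. In case (i) take $e=1$ and the nodes $(y_0,y_1)=(x_s,x_{s+1})$. In case (ii) we may assume $s\ge1$, and we take $e=2$ and $(y_0,y_1,y_2)=(x_0,x_s,x_{s+1})$. In both cases $\pi_{e+1}\ge0$ on the grid.

We claim that for $k\le e$ the coefficients of $P_2$ and $P_4$ in $\pi_k(t^2)$ are nonnegative. By \eqref{eq:P},
\begin{align*}
\pi_1(t^2)&=2P_2+L-y_0,\\
\pi_2(t^2)&=24P_4+2(6L-8-y_0-y_1)P_2+\gamma,\qquad \gamma=3L^2-2L-(y_0+y_1)L+y_0y_1 .
\end{align*}
Only the middle coefficient of $\pi_2$ in case (ii) needs attention. In that case $\pi_2(t^2)\ge0$ for $t\in S(Z)\cup\{L\}$, and $a_1(Z)=a_2(Z)=0$. Hence \eqref{eq:MW} yields
$$
M\gamma=\pi_2(L^2)+\sum_\tau b_\tau(Z)\,\pi_2(\tau^2)\ge0 .
$$
This says that $y_1\le3L-2$ if $y_0=0$, and that $y_1\le3L$ if $y_0=1$. Thus $y_0+y_1\le3L+1\le6L-8$, which proves the claim.

Now fix $h=h_j$. By Lemmas~\ref{lem:dual} and \ref{lem:int} and the claim, there is a polynomial
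$$
G=\sum_{i=0}^eg_iP_{2i},\qquad g_1,\dots,g_e\ge0,
$$
such that $G\le\tilde h$ at $\tau_0,\dots,\tau_\ell$, with equality on $S(Z)$. For any code $Y$ of size $N$, \eqref{eq:Edual} and \eqref{eq:MW} give
\begin{align*}
ME_h(Y)&\ge\tilde h(L)+\sum_\tau b_\tau(Y)G(\tau)
=\tilde h(L)-G(L)+M\sum_{i=0}^eg_ia_i(Y)\\
&\ge\tilde h(L)-G(L)+Mg_0 .
\end{align*}
The last expression does not depend on $Y$. For $Y=Z$ the first inequality is an equality because $G=\tilde h$ on $S(Z)$, and the second because $a_1(Z)=\dots=a_e(Z)=0$.
\end{proof}

For a few short codes it is easier to interpolate at the distances. The following is the pair covering criterion of \cite{CZ}, restricted to even distances. Call a polynomial in $t$ \emph{positive definite} if it is a nonnegative combination of $P_0,\dots,P_L$. This property is preserved under products of degree at most $L$.

\begin{proposition}\label{prop:primal}
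Let $y_0<\dots<y_e$ be points of the grid $\{L-4i:0\le i\le\ell\}$ that include $L-4i$ for every $i\ge1$ with $a_i(Z)>0$. Suppose that $\pi_{e+1}\ge0$ on this grid, that $\pi_1,\dots,\pi_e$ are positive definite, and that $\bar Z$ has dual distance greater than $e$. Then $Z$ is evenly optimal.
\end{proposition}
\begin{proof}
In the variable $t=L-4i$, the function $h_j$ is a positive multiple of the polynomial $\Phi$ of Lemma~\ref{lem:int} with $r=j$. So there is a positive definite $G=\sum_{k\le e}g_kP_k$ with $G(L-4i)\le h_j(i)$ for all $i$, with equality at the nodes. Delsarte's inequalities for $\bar Y$ read $\sum_ia_i(Y)P_k(L-4i)\ge0$. They give $E_{h_j}(Y)\ge h_j(0)-G(L)+Ng_0$ for every $Y$ of size $N$, and equality holds for $Y=Z$.
\end{proof}

\section{Discrepancy-minimizing codes}\label{sec:min}
\subsection{Uniformly packed codes}
The first lemma is the Lloyd-type condition of \cite{SZZ}. We include its short proof.

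\begin{lemma}\label{lem:up}
Let $e\in\{1,2\}$, let $\mu>0$, and let $Z$ have minimum distance at least $2e+1$. Then $Z$ is uniformly packed with parameter $\mu$ if and only if every $\tau\in S(Z)$ satisfies
$$
\tau^2=L-2\mu\quad(e=1),\qquad\qquad \tau(\tau^2-3L+2+6\mu)=0\quad(e=2).
$$
\end{lemma}
\begin{proof}
Let $f_j(x)$ be the number of codewords at distance $j$ from $x$, and put $f=\mu\sum_{j<e}f_j+f_e+f_{e+1}$. If $x$ is within distance $e-1$ of a codeword, then all other codewords are at distance at least $e+2$, so $f(x)=\mu$. For any other $x$, the value $f(x)$ is the number of codewords within distance $e+1$. Thus $Z$ is uniformly packed with parameter $\mu$ if and only if $f$ is constant. The Fourier transform of $f$ at $v$ equals $\widehat Z(v)\,(\mu P_{e-1}+P_{e+1})(L-2|v|)$, and the lemma follows from \eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:short}
If $Z'=\{z\in\cX_{n-1}:(z,0)\in Z\}$ is nonempty, then $S(Z')\subset\{|\tau\pm1|:\tau\in S(Z)\}$.
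\end{lemma}
\begin{proof}
We have $2\widehat{Z'}(v)=\widehat Z(v,0)+\widehat Z(v,1)$. If the left side is nonzero and $|v|=k\ge1$, then $|L-2k|$ or $|L-2k-2|$ lies in $S(Z)$. The corresponding element of $S(Z')$ is $|L-1-2k|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:up}, the spectrum is contained in a set $\{\sigma\}$ if $e=1$, and in a set $\{0,\sigma\}$ if $e=2$. By Lemma~\ref{lem:short}, shortening replaces a nonzero $\sigma$ by at most the two consecutive grid points $\sigma\pm1$. It replaces $0$, if present, by the first grid point $1$. Theorem~\ref{thm:crit} applies in every case, and Proposition~\ref{prop:min} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Both codes have minimum distance at least $5$, and their dual distances are $L/2$ and $(L\pm\sigma)/2$ \cite[Ch.~15]{MS}. Here $\sigma^2=2L$ and $M=L^2$ for the BCH code, while $\sigma^2=L$ and $M=L^2/2$ for the Preparata code. By Lemma~\ref{lem:up} they are uniformly packed, and so they are minimizers. Equations \eqref{eq:MW} with $i=0,1$ become
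\begin{equation}\label{eq:b}
b_0+b_\sigma=M-1,\qquad L^2+\sigma^2b_\sigma=ML .
\end{equation}
Solving them and substituting in \eqref{eq:Ddual} gives the two formulas.

Every uniformly packed double-error-correcting code with these parameters is a minimizer by Theorem~\ref{thm:main}. Conversely, by Proposition~\ref{prop:min} any minimizer has the same vector $(a_i)$ as the BCH or Preparata code, and hence the same spectrum. Its minimum distance is thus at least $5$, and it is uniformly packed by Lemma~\ref{lem:up}. Theorem~\ref{thm:main} now covers its shortened codes.
\end{proof}

{\em Remark:} For odd $n$, \eqref{eq:Wodd} gives
\begin{equation}\label{eq:asym}
W(\tau)=(1+o(1))\,W(0)\exp(\tau^2/2L),\qquad n\to\infty,
\end{equation}
uniformly for $\tau\le3\sqrt L$. So the minima in Theorem~\ref{thm:values} exceed the lower bound $(M-1)W(0)$ of \cite{Barg} by factors that tend to $(1+\mathrm e)/2$ and $\sqrt{\mathrm e}$, respectively.

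\subsection{Further examples}\

1. The Hamming code of length $2^m-1$, $m\ge3$, has spectrum $\{0\}$. After one, two and three shortenings the spectrum lies in $\{1\}$, $\{0,2\}$ and $\{1,3\}$. All four codes are evenly optimal by Theorem~\ref{thm:crit}(i).

2. Let $B\subset\F_2^{2k}$, $k\ge2$, be the support of a bent function, so that $L:=|B|=2^{2k-1}\pm2^{k-1}$. Let $\bar Z$ consist of the even-weight words $(c_u)_{u\in B}$ with $\sum_u c_uu=0$, and obtain $Z$ by deleting one coordinate. Then $Z$ has minimum distance at least $3$. Every nontrivial character of $\F_2^{2k}$ sums to $\pm2^{k-1}$ over $B$, so $M=4^k$ and $S(Z)=\{2^{k-1}\}$. By Theorem~\ref{thm:crit}(i), for $n=2^{2k-1}\pm2^{k-1}-1$,
$$
D^{L_2}(n,2^{n-2k})=(4^k-1)\,W(2^{k-1}).
$$

3. Proposition~\ref{prop:primal} applies to the following codes, whose parameters can be found in \cite{MS}. The distances and the dual distance $d^\bot$ refer to $\bar Z$.

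\smallskip
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}
\hline
$Z$&$L$&distances&$d^\bot$&nodes $y_0,\dots,y_e$\\
\hline
Golay&24&$8,12,16,24$&8&$-24,-12,-8,-4,0,4,8$\\
shortened Golay&23&$8,12,16$&7&$-13,-9,-5,-1,3,7$\\
twice shortened Golay&22&$8,12,16$&6&$-14,-10,-6,-2,2,6$\\
quadratic residue, $n=17$&18&$6,8,10,12,18$&6&$-18,-6,-2,2,6$\\
\hline
\end{tabular}
\end{center}
\smallskip

\noindent The nodes other than $-L$ form pairs of consecutive grid points, so $\pi_{e+1}\ge0$ on the grid. A factor $t-y$ with $y\le0$ is positive definite. The only other factor occurring in $\pi_1,\dots,\pi_e$ is the last factor of $\pi_e$. It combines with an earlier factor to give, in the four rows respectively,
$$
t^2-16=2P_2+8,\quad (t+5)(t-3)=2P_2+2P_1+8,\quad t^2-4=2P_2+18,\quad t^2-4=2P_2+14 .
$$

Together with Theorem~\ref{thm:values}, Examples 1 and 3 account for all the minimizers found by computer in \cite{Barg}.

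\subsection{Almost bent functions and the parity of $m$}
Let $L=2^m$ and let $F:\F_L\to\F_L$ satisfy $F(0)=0$. Let $C_F$ be the binary code of length $n$ with parity-check columns $(x,F(x))$, $x\ne0$, and suppose that it has dimension $n-2m$. The dual word indexed by $(\alpha,\beta)\in\F_L^2$ has weight $k$ given by
$$
L-2k=w_F(\alpha,\beta):=\sum_{x\in\F_L}(-1)^{\Tr(\alpha x+\beta F(x))}.
$$
By \eqref{eq:Ddual},
\begin{equation}\label{eq:CF}
D^{L_2}(C_F)=\sum_{(\alpha,\beta)\ne(0,0)}W(|w_F(\alpha,\beta)|).
\end{equation}
For odd $m$, the function $F$ is called \emph{almost bent} if all the values $w_F(\alpha,\beta)$ in this sum lie in $\{0,\pm\sqrt{2L}\}$ \cite{CV}.

\begin{corollary}
For odd $m\ge3$, the code $C_F$ minimizes discrepancy if and only if $F$ is almost bent.
\end{corollary}
\begin{proof}
A minimizer has the spectrum $\{0,\sqrt{2L}\}$ of the BCH code. Conversely, let $F$ be almost bent. The parity-check columns are distinct and nonzero, so $a_1=0$. Hence \eqref{eq:b} holds, and $C_F$ has the same discrepancy as the BCH code.
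\end{proof}

The restriction to odd $m$ in Theorem~\ref{thm:values}(a) cannot be dropped.

\begin{proposition}
For all sufficiently large even $m$, the double-error-correcting BCH code of length $2^m-1$ does not minimize discrepancy.
\end{proposition}
\begin{proof}
We compare the BCH code, $F(x)=x^3$, with the Melas code, $F(x)=x^{L-2}$, which has the same size. Let $(\alpha,\beta)$ be uniform among the nonzero pairs and put $U=|w_F(\alpha,\beta)|/\sqrt L$.

For the BCH code, $U$ takes only the values $0,1,2$, with probabilities tending to $\frac14,\frac23,\frac1{12}$ \cite[Ch.~15]{MS}. For the Melas code and $\alpha\beta\ne0$, the number $w_F(\alpha,\beta)-1$ is a Kloosterman sum. These sums are at most $2\sqrt L$ in absolute value. After division by $\sqrt L$ they become equidistributed with respect to the semicircle law on $[-2,2]$ as $L\to\infty$ \cite[Ch.~13]{Katz}.

The limits of ${\sf E}\,U^{2k}$, $k\ge1$, for the two codes are therefore $\frac23+\frac{4^k}{12}$ and the Catalan number $C_k$. They agree for $k=1,2$. For $k\ge3$ we have $C_k<4^k/12$, since $C_3=5$ and $C_{k+1}<4C_k$. Thus the limit of ${\sf E}\exp(U^2/2)$ is strictly smaller for the Melas code, and the claim follows from \eqref{eq:CF} and \eqref{eq:asym}.
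\end{proof}

\subsection{Other potentials}
Even optimality also has consequences for the binary symmetric channel with crossover probability $p\le1/2$. Let $Q_w$ be the probability of error in maximum likelihood decoding between two words at distance $w$, with ties broken by a fair coin.

\begin{corollary}
For every $p\le1/2$, an evenly optimal code $Z$ minimizes the union bound $\sum_{w\ge1}A_wQ_w$ among all codes of its length and size. Its extension $\bar Z$ minimizes the probability of undetected error among all even-weight codes of its length and size.
\end{corollary}
\begin{proof}
We have $Q_{2i-1}=Q_{2i}$ and
$$
Q_{2i}-Q_{2i+2}=\Big(\frac12-p\Big)\binom{2i}i\big(p(1-p)\big)^i
=\frac{1-2p}{2\pi}\int_0^\pi\big(4p(1-p)\cos^2\theta\big)^i\,d\theta .
$$
So $i\mapsto Q_{2i}$ is completely monotonic. The same is true of $i\mapsto p^{2i}(1-p)^{L-2i}$.
\end{proof}

\section{Extensions and open questions}\label{sec:open}
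\subsection{The Johnson space}
Let $J(n,w)$, $n\ge2w$, be the set of $w$-subsets of $\{1,\dots,n\}$ with the distance $d(x,y)=w-|x\cap y|$. Define discrepancy as in \eqref{eq:D}. By \cite[Thm.~2.1]{Barg}, it equals the average of the kernel
$$
\lambda(x,y)=\frac12\sum_{u\in J(n,w)}|d(x,u)-d(y,u)|
$$
over $J(n,w)^2$ minus its average over $Z^2$. Let $\deg_Z(T)$ be the number of members of $Z$ that contain the set $T$. The proof below starts from the increments of $\lambda$, as is done for the Hamming space in \cite{Zab}.

\begin{theorem}[{\sc Invariance principle for the Johnson space}]
For $Z\subset J(n,w)$ of size $N$,
\begin{equation}\label{eq:J}
D^{L_2}(Z)=\sum_{j=1}^wc_j\sum_{|T|=j}\Big(\frac{\deg_Z(T)}N-\binom wj\Big/\binom nj\Big)^2,
\end{equation}
where
$$
c_j=\frac1\pi\int_0^\pi(2-2\cos\theta)^{j-1}\,[z^{w-j}]\,(1+2z\cos\theta+z^2)^{w-j}(1+z)^{n-2w}\,d\theta .
$$
If $n\ge10w-8$, then all $c_j$ are positive. In this range, if a Steiner system $S(t,w,n)$ exists, then the minimizers of its size are exactly the Steiner systems $S(t,w,n)$.
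\end{theorem}
\begin{proof}
Identify $u$ with its indicator vector, and put $\xi_i=u_{2i-1}-u_{2i}$ and $X_r=\xi_1+\dots+\xi_r$. The value of the kernel at distance $r$ is $\lambda(r)=\frac12\sum_u|X_r|$. Exchanging the coordinates $2r+1$ and $2r+2$ changes the sign of $\xi_{r+1}$ and preserves $X_r$. Therefore
$$
\Delta\lambda(r)=\tfrac12\,|\{u:X_r=0,\ \xi_{r+1}\ne0\}|
=\frac1\pi\int_0^\pi[z^{w-1}]\,(1+2z\cos\theta+z^2)^r(1+z)^{n-2r-2}\,d\theta .
$$
Each application of $-\Delta$ multiplies the generating function by $z(2-2\cos\theta)/(1+z)^2$. Newton's formula \eqref{eq:Newton} now gives
$$
-\lambda(x,y)=\text{const}+\sum_{j=1}^wc_j\binom{|x\cap y|}j .
$$
Since $\sum_{x,y\in Z}\binom{|x\cap y|}j=\sum_{|T|=j}\deg_Z(T)^2$ and $\sum_{|T|=j}\deg_Z(T)=N\binom wj$, we obtain \eqref{eq:J}.

Next put $\nu=n-2w\ge8(w-1)$ and $r=w-j$. Writing $1+2z\cos\theta+z^2=(1-z)^2+(2+2\cos\theta)z$, we find
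$$
[z^r]\,(1+2z\cos\theta+z^2)^r(1+z)^\nu=\sum_{i=0}^r\binom ri(2+2\cos\theta)^{r-i}K_i^{(\nu+2i)}(2i).
$$
The Krawtchouk value is $1$ for $i=0$. For $i\ge1$, regard $K_i^{(\nu+2i)}(k)$ as a polynomial in $\nu+2i-2k$. Its leading coefficient is positive. Its zeros are the eigenvalues of the $i\times i$ symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{s(\nu+2i-s+1)}$, $1\le s<i$, so they are less than $2\sqrt{i(\nu+i)}$. At $k=2i$ the argument is $\nu-2i$, and $\nu-2i\ge2\sqrt{i(\nu+i)}$ because $\nu\ge8i$. Hence all these Krawtchouk values are positive, and so is $c_j$.

In a Steiner system the inner sums in \eqref{eq:J} vanish for $j\le t$. For $j>t$ all degrees are $0$ or $1$, which minimizes the sum of squares of integers with a given total. So a Steiner system minimizes every term. Any other minimizer must make the term $j=t$ vanish, and then every $t$-set has degree $1$.
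\end{proof}

\subsection{Open problems}
For even $m$, the value of $D^{L_2}(2^m-1,2^{2^m-1-2m})$ is not determined here. The Melas code, which has distance $3$, beats the BCH code, which has distance $5$, so the minimizers of this size need not be good packings. It would also be interesting to decide whether the Preparata codes are universally optimal in the full Hamming space, as the Nordstrom--Robinson code is \cite{AB,CZ}. Our argument sees the dual weights only through $|L-2k|$ and cannot answer this. Finally, some restriction on $n$ is needed for positivity in \eqref{eq:J}, since $c_{w-1}<0$ when $n=2w\ge6$, but we have not looked for the exact threshold.

\end{document}
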